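\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\dg}{\mathrm{d}}
\newcommand{\of}{\mathrm{o}}
\newcommand{\eps}{\varepsilon}

\title{On the Gauge Equivalent Caudrey--Beals--Coifman System\\ and the Sharp Regularity Threshold for its Inverse Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the gauge equivalent Caudrey--Beals--Coifman system $\ri\psi_x=\lambda S(x)\psi$. The field $S$ takes values in the adjoint orbit of an arbitrary complex Cartan element $J$ of a simple Lie algebra, equals $J$ outside an interval, and is only assumed continuous. We construct the fundamental analytic solutions and prove that the minimal set of scattering data determines $S$ among the fields with modulus of continuity $\omega$, provided that $\int_0 dt/(\omega(t)^2\log(1/t))=\infty$. The discrete spectrum is arbitrary. For every singular $J$ this condition is also necessary. In particular, for such $J$ uniqueness holds in the H\"older class $C^\gamma$ exactly when $\gamma\ge1/2$, and for finite $p$-variation exactly when $p\le2$. For regular $J$ the logarithm can be dropped, and no continuous field admits a differentiable deformation which preserves the data.
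\end{abstract}

\section{Introduction}

The inverse scattering method is often described as nonlinear Fourier analysis \cite{AKNS}. Its use rests on the fact that the scattering data determine the Lax operator. For the ordinary Fourier transform the corresponding fact needs no regularity. We shall see that the nonlinear transform does need some, and we shall find how much.

The Caudrey--Beals--Coifman (CBC) system is
\begin{equation}\label{L}
L\Psi=\Big(\ri\frac{d}{dx}+q(x)-\lambda J\Big)\Psi=0,
\end{equation}
where $q$ takes values in a complex simple Lie algebra $\fr g$, and $J\ne0$ is a complex element of a Cartan subalgebra $\fr h$. One calls $J$ regular if no root vanishes on it, and singular otherwise. A gauge transformation by a solution of (\ref{L}) at $\lambda=0$ \cite{ZT,GY} leads to
\begin{equation}\label{Lt}
\tilde L\psi=\Big(\ri\frac{d}{dx}-\lambda S(x)\Big)\psi=0,
\end{equation}
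where $S(x)$ lies in the adjoint orbit $\mathcal O$ of $J$. This is the Lax operator of the Heisenberg ferromagnet and of its multi-component analogues. It makes sense even when $S$ has no derivative. By a \emph{field} we mean a continuous map $S:\mathbb R\to\mathcal O$ equal to $J$ outside a fixed interval, which we take to be $[0,1]$.

The spectral theory of (\ref{L}) for complex regular $J$ is due to Caudrey \cite{Ca}, Beals and Coifman \cite{BC} and Zhou \cite{Zh} for $sl(n)$, and to Gerdjikov and Yanovski \cite{GY} for semisimple algebras. Grahovski and Condon \cite{GC} carried the fundamental analytic solutions (FAS) and the minimal sets of scattering data over to (\ref{Lt}), for regular $J$ and compactly supported $q$, in the absence of discrete eigenvalues. Grahovski \cite{Gr} extended this description to singular $J$. On a finite interval, Malamud \cite{Ma} proved that the monodromy matrix determines an integrable off-diagonal potential; systems with multiple eigenvalues of $J$ were also treated by Yurko \cite{Yu}. For the Heisenberg model, a scattering theory under the assumption $S_x\in L^1$ is given in \cite{DL}. In terms of (\ref{Lt}), all these works concern absolutely continuous $S$.

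Rougher coefficients have been reached in special cases. For self-adjoint $2\times2$ canonical systems, uniqueness holds without any smoothness by de Branges' theorem \cite{dB}; see also \cite{EKT}. This relies on a positivity which (\ref{Lt}) lacks. Koch and Tataru \cite{KT} treated the direct Zakharov--Shabat problem for $q\in H^s$, $s>-1/2$. Still rougher are white noise potentials, which correspond to Brownian spin fields \cite{AKV}.

To state our result, call $\omega:[0,\infty)\to[0,\infty)$ a \emph{modulus} if it vanishes only at $0$ and
\begin{equation}\label{mod}
t^{-1/2}\omega(t)\ \text{is nonincreasing},\qquad t^{-\gamma_0}\omega(t)\ \text{is nondecreasing for some }\gamma_0>0 .
\end{equation}
Only its behaviour near $0$ will matter. The class $\mathcal C^\omega$ consists of the fields with $|S(y)-S(x)|\le C\omega(|y-x|)$. The larger class $\mathcal V^\omega$ consists of the fields with
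\begin{equation}\label{V}
|S(y)-S(x)|\le C\,\omega\big(\mu(y)-\mu(x)\big),\qquad x<y,
\end{equation}
for some nondecreasing $\mu:\mathbb R\to\mathbb R$, which may depend on $S$. For $\omega=t^{1/p}$ these are the fields of finite $p$-variation. The minimal set of scattering data $\mathcal F$ is that of \cite{GC,Gr} and is recalled in (\ref{F}). It contains no discrete data.

\begin{theorem}
Let $\omega$ be a modulus.
\begin{enumerate}
\item[(a)] For every $J$, two fields in $\mathcal V^\omega$ with the same data $\mathcal F$ coincide, provided that
\begin{equation}\label{O1}
\int_0^{1/2}\frac{dt}{\omega(t)^2\log(1/t)}=\infty .
\end{equation}
\item[(b)] If $J$ is singular and (\ref{O1}) fails, there are pairwise distinct fields $S_s\in\mathcal C^\omega$, depending polynomially on $s\in\mathbb C$, which have the same scattering matrix and hence the same data $\mathcal F$.
\item[(c)] If $J$ is regular, the conclusion of (a) holds under the weaker condition
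\begin{equation}\label{O0}
\int_0^{1/2}\frac{dt}{\omega(t)^2}=\infty .
\end{equation}
\item[(d)] If $J$ is regular, a curve of fields which is differentiable in the uniform norm and has constant data $\mathcal F$ is constant.
\end{enumerate}
\end{theorem}

Thus for singular $J$ the exact range of uniqueness is $\gamma\ge1/2$ in the H\"older scale and $p\le2$ in the $p$-variation scale. The results above for integrable potentials lie within $p=1$. In the finer scale $\omega^2=t(\log\log(1/t))^\gamma$ the exact range is $\gamma\le1$. By Taylor's theorem \cite{Ta}, Brownian paths almost surely have finite variation with respect to the function $s^2/\log\log(1/s)$. So fields which are smooth functions of $x$ and of a Brownian path belong to the borderline class $\gamma=1$ and are covered by (a).

The proof borrows several known devices. Comparing two systems through an entire matrix function is classical, see e.g.\ \cite{Yu}. Smoothing the coefficients on the scale $1/|\lambda|$ goes back to \cite{CDS}. Lemma \ref{growth} is a borderline version of the sewing argument \cite{Yo,FPM}. The counterexample is built on a sequence of shrinking intervals, like those of \cite{Pl,DP} for the Cauchy problem.

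Section 2 collects the notation. In Section 3 we construct the FAS for continuous fields and estimate them for large $\lambda$. In Section 4 we study the gauge transformations which relate fields with the same data, and prove parts (a) and (c) (Section 4.1), part (b) (Section 4.2) and part (d) (Section 4.3).

\section{Preliminaries}

\subsection{Simple Lie Algebras and Sectors}

We realize $\fr g$ in a faithful representation in which $\fr h$ is diagonal, and write $|\cdot|$ for the operator norm. Let $\fr G$ be the corresponding connected group; its elements have determinant one. Let $\fr G_J$ be the centralizer of $J$, which is the Cartan subgroup $\fr H$ when $J$ is regular. The root vectors are normalized by $[E_\alpha,E_{-\alpha}]=H_\alpha$, $\alpha(H_\alpha)=2$, and $\langle\cdot,\cdot\rangle$ is the Killing form.

The lines $\im\lambda\alpha(J)=0$, where $\alpha$ runs over the roots with $\alpha(J)\ne0$, consist of rays $l_1,\dots,l_{2M}$, numbered cyclically. Let $\Omega_\nu$ be the open sector between $l_\nu$ and $l_{\nu+1}$, and put
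\[
\Delta_\nu^+=\{\alpha:\ \im\lambda\alpha(J)>0\text{ in }\Omega_\nu\},\qquad \delta_\nu^+=\Delta_\nu^+\setminus\Delta_{\nu-1}^+ .
\]
Let $\fr n_\nu^\pm$ be spanned by $E_{\pm\alpha}$, $\alpha\in\Delta_\nu^+$, and let $N_\nu^\pm=\exp\fr n_\nu^\pm$. Then $N^+_{\nu+M}=N^-_\nu$. We use three standard facts.
\begin{enumerate}
\item Multiplication maps $N_\nu^-\times\fr G_J\times N_\nu^+$ isomorphically onto a Zariski open subset of $\fr G$ (the generalized Gauss decomposition).
\item $J+\fr n_\nu^+\subset\mathcal O$, because $\ad_J$ is invertible on $\fr n^+_\nu$.
\item $\mathcal O$ is a closed submanifold of $\fr g$, and the map $\fr G\to\mathcal O$, $g\mapsto gJg^{-1}$, has local holomorphic sections.
\end{enumerate}

The distinct eigenvalues $J_a$ of $J$ split every matrix into blocks. We write $X=X_\dg+X_\of$ for the block-diagonal and the off-diagonal part. A ray from the origin is \emph{generic} if $\im\lambda(J_a-J_b)\neq0$ on it for all $a\ne b$. A generic ray lies in some $\Omega_\nu$. Ordering the blocks by decreasing $\im\lambda J_a$ makes $N_\nu^+$ block upper unitriangular and $N_\nu^-\fr G_J$ block lower triangular.

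We fix four generic rays at right angles and call their union the \emph{cross}. The Phragm\'en--Lindel\"of theorem in the four quadrants shows that, for an entire matrix function $f$ of exponential type and $b\ge0$,
\begin{equation}\label{PL}
|f(\lambda)|\le C\re^{b|\lambda|}\ \text{on the cross}\quad\Longrightarrow\quad |f(\lambda)|\le C\re^{2b|\lambda|}\ \text{in }\mathbb C .
\end{equation}

\subsection{Continuous Fields}

Let $\osc_IS$ denote the diameter of $S(I)$. For every field there is a continuous $g:\mathbb R\to\fr G$, equal to $1$ for $x\le0$ and constant for $x\ge1$, such that
\begin{equation}\label{g}
S=gJg^{-1},\qquad |g(y)-g(x)|\le C\osc_{[x,y]}S .
\end{equation}
To see this, divide $[0,1]$ into finitely many short intervals. On each of them compose $S$ with a local section, and match the pieces by constant right factors from $\fr G_J$. Note that $g(1)\in\fr G_J$.

For $S\in\mathcal V^\omega$ and $I=[x,y]$ write $\mu(I)=\mu(y)-\mu(x)$. Adding $x$ to $\mu(x)$, we may assume that $\mu(I)\ge|I|$. When two fields are compared, we use the sum of their functions $\mu$ for both. Put
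\[
\kappa_0(r)=r\,\omega(1/r)^2,\qquad \kappa_1(r)=\kappa_0(r)\log r .
\]
Both functions are nondecreasing for $r\ge1$. Conditions (\ref{O0}) and (\ref{O1}) say that $\int^\infty dr/(r\kappa_j(r))=\infty$ for $j=0$ and $j=1$ respectively. From (\ref{mod}) we obtain
\begin{equation}\label{osc}
(\osc_IS)^2\le C\mu(I)\kappa_0(r)\qquad\text{if }|I|\ge1/r,
\end{equation}
and, for $r\ge1$ and $0<\tau\le1/\re$,
\begin{equation}\label{kap}
\kappa_0(r)\le\max(1,\tau r)\,\kappa_0(1/\tau),\qquad \kappa_1(r)\le C\max(1,\tau r)\,\kappa_1(1/\tau).
\end{equation}
For the last inequality, note that $\tau r\ge1$ implies $\omega(1/r)\le(\tau r)^{-\gamma_0}\omega(\tau)$ and $\log r\le(1+\log\tau r)\log(1/\tau)$.

From now on $r=|\lambda|$ and a prime denotes $d/dx$. The constants $C,c>0$ may depend on the fields, on $\omega$ and on the rays or sectors considered, but not on $r,x,y,\tau$. The symbol $o(\cdot)$ refers to $r\to\infty$ and is uniform in $x,y$.

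\section{The CBC Systems with Continuous Fields}

\subsection{Fundamental Analytic Solutions and the Minimal Set of Scattering Data}

Let $\phi(x,\lambda)$ be the solution of (\ref{Lt}) equal to $\re^{-\ri\lambda Jx}$ for $x\le0$. The scattering matrix is defined by $\phi=\re^{-\ri\lambda Jx}T(\lambda)$ for $x\ge1$. Both $\phi$ and $T$ are entire $\fr G$-valued functions of exponential type. Since $T(0)=1$, the decompositions
\begin{equation}\label{Gauss}
TU_\nu=V_\nu D_\nu,\qquad U_\nu\in N_\nu^+,\quad V_\nu\in N_\nu^-,\quad D_\nu\in\fr G_J,
\end{equation}
exist outside a discrete set, and their factors are meromorphic in $\mathbb C$. The FAS of the sector $\Omega_\nu$ is
\[
\chi_\nu(x,\lambda)=\phi(x,\lambda)U_\nu(\lambda).
\]
Fix a regular element $B\in\fr h$. As in \cite{GC,Gr}, the minimal set of scattering data $\mathcal F$ consists of the functions
\begin{equation}\label{F}
\rho^+_{\nu,\alpha}=\langle U_\nu BU_\nu^{-1},E_{-\alpha}\rangle,\qquad
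\rho^-_{\nu,\alpha}=\langle U_{\nu-1}BU_{\nu-1}^{-1},E_{\alpha}\rangle,\qquad \alpha\in\delta_\nu^+,\quad\lambda\in l_\nu ,
\end{equation}
for $\nu=1,\dots,2M$. We allow $U_\nu$ to have poles both inside the sectors and on the rays.

\begin{lemma}\label{data}
The set $\mathcal F$ determines all the functions $U_\nu$.
\end{lemma}

\begin{proof}
Let $\fr P^\pm$ be the opposite parabolic subgroups whose roots satisfy $\pm\im\lambda\alpha(J)\ge0$ on $l_\nu$. By (\ref{Gauss}), the sewing function
\[
G_\nu=U_{\nu-1}^{-1}U_\nu=(V_{\nu-1}D_{\nu-1})^{-1}V_\nu D_\nu
\]
lies in the Levi subgroup $\fr P^+\cap\fr P^-$. Hence $G_\nu=u_-^{-1}u_+$, where $u_+$ and $u_-$ are the images of $U_\nu$ and $U_{\nu-1}$ under the projection of $\fr P^+$ onto this subgroup. The element $u_\pm$ belongs to the unipotent group with roots $\pm\delta_\nu^+$. Up to normalization, the $\rho^\pm_{\nu,\alpha}$ are the components of $u_\pm Bu_\pm^{-1}-B$. They determine $u_\pm$, because the centralizer of $B$ is $\fr H$.

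So $G_\nu$ is known on $l_\nu$, and by meromorphy everywhere. Finally,
\[
G_{\nu+1}\cdots G_{\nu+M}=U_\nu^{-1}U_{\nu+M}\in N_\nu^+N_\nu^- ,
\]
and such a factorization is unique.
\end{proof}

\subsection{The CBC Construction for Large $\lambda$}

Since $g$ need not be differentiable, we cannot return to (\ref{L}). We use instead an approximation of $g$ which depends on $\lambda$.

\begin{lemma}\label{fas}
Let $S$ be any field, and let $\Sigma\subset\Omega_\nu$ be a closed sector, without its vertex, consisting of generic rays. For large $\lambda\in\Sigma$ the FAS has no poles, and
\begin{equation}\label{md}
\chi_\nu=m\,d\,\re^{-\ri\lambda Jx},\qquad m=g+o(1),\qquad [J,d]=0,\qquad d'd^{-1}=o(r).
\end{equation}
\end{lemma}

\begin{proof}
Introduce the nodes $x_k=k/r$, $k\in\mathbb Z$, the cells $I_k=[x_k,x_{k+1}]$ and the numbers $\eps_k=\osc_{I_k}S$. Then $\max\eps_k=o(1)$. Put
\[
W(y,x)=\big(g(y)^{-1}g(x)\big)_\dg .
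\]
Let $g_r$ be the piecewise linear interpolant of $g$ at the nodes. It is invertible for large $r$. The substitution $\psi=g_r\varphi$ turns (\ref{Lt}) into
\[
\varphi'=(\Lambda+Q)\varphi,\qquad \Lambda=-\ri\lambda J,\qquad Q=-\ri\lambda(g_r^{-1}Sg_r-J)-g_r^{-1}g_r' .
\]
On $I_k$ we have $g_r^{-1}Sg_r=J+[g_r^{-1}g-1,J]+O(\eps_k^2)$, and the commutator is off-diagonal. Also $-g_r^{-1}g_r'=r\big(g(x_{k+1})^{-1}g(x_k)-1\big)+O(r\eps_k^2)$. Therefore
\begin{equation}\label{Q}
|Q|\le Cr\eps_k,\qquad Q_\dg=r\big(W(x_{k+1},x_k)-1\big)+O(r\eps_k^2)\qquad\text{on }I_k .
\end{equation}

For a bounded off-diagonal $f$, the equation $X'=[\Lambda,X]+f$ has exactly one bounded off-diagonal solution $X=\mathcal Gf$. Since the rays of $\Sigma$ are generic, $|\mathcal Gf(x)|\le C\int\re^{-cr|x-y|}|f(y)|\,dy$. As $\sup|Q|=o(r)$, the map
\[
X\longmapsto\mathcal G\big[(Q+QX)_\of-X(Q+QX)_\dg\big]
\]
is, for large $r$, a contraction of the unit ball of bounded off-diagonal functions. Its fixed point satisfies
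\begin{equation}\label{X}
|X|\le C\bar\eps_k\ \text{ on }I_k,\qquad\text{where}\quad \bar\eps_k=\sum_j\re^{-c|j-k|}\eps_j=o(1).
\end{equation}
Define
\[
A=(Q+QX)_\dg,\qquad d'=Ad,\quad d(0)=1,\qquad m=g_r(1+X).
\]
The equation for $X$ reads $X'=[\Lambda,X]+Q(1+X)-(1+X)A$. It says precisely that $\chi=m\,d\,\re^{\Lambda x}$ solves (\ref{Lt}). The estimates in (\ref{md}) follow from (\ref{Q}) and (\ref{X}).

It remains to identify $\chi$. For $x\le0$ we have $Q=0$, so $X(x)=\re^{\Lambda x}X(0)\re^{-\Lambda x}$. This is bounded, so $X(0)$ is strictly block upper triangular, and $\chi=\phi\,(1+X(0))$. In the same way $X(x)$ is strictly block lower triangular for $x\ge2$. Hence $T(1+X(0))$ is block lower triangular. Thus $T(\lambda)$ has a block Gauss decomposition in the full linear group. Such a decomposition is unique, and its factors are holomorphic near any $\lambda$ at which it exists. It agrees with (\ref{Gauss}) wherever the latter exists. So $U_\nu$ is regular at $\lambda$, $U_\nu=1+X(0)$, and $\chi=\chi_\nu$.
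\end{proof}

\subsection{The Growth of the Block-Diagonal Factor}

The factor $d$ need not stay bounded as $r\to\infty$. Its growth decides the uniqueness question. Put $\Gamma(y,x)=d(y)d(x)^{-1}$.

\begin{lemma}\label{growth}
If $S\in\mathcal V^\omega$, then for large $\lambda\in\Sigma$ and all $I=[x,y]\subset[0,1]$,
\[
|\Gamma(y,x)|+|\Gamma(x,y)|\le C\exp\big(C\mu(I)\kappa_1(r)\big).
\]
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $\bar\eps_k^{\,2}\le C\sum_j\re^{-c|j-k|}\eps_j^2$. Applying (\ref{osc}) to the cells $I_j\subset I$ and summing geometric series for the other cells, we get
\begin{equation}\label{sum}
\sum_{I_k\cap I\neq\emptyset}\bar\eps_k^{\,2}\le C\mu(I)\kappa_0(r)+o(1).
\end{equation}
By (\ref{Q}) and (\ref{X}), on $I_k$ we have $|A|\le Cr\eps_k$ and $A=r(W(x_{k+1},x_k)-1)+O(r\bar\eps_k^{\,2})$. Hence
\begin{equation}\label{cell}
\Gamma(x_{k+1},x_k)=W(x_{k+1},x_k)+O(\bar\eps_k^{\,2}).
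\end{equation}
A part of a cell contributes only a bounded factor to $\Gamma$. So we may assume that $x,y$ are nodes, and all intervals below have nodes as endpoints.

For arbitrary matrices, $(X_1X_2)_\dg=(X_1)_\dg(X_2)_\dg+\big((X_1)_\of(X_2)_\of\big)_\dg$. So if $x,y,y_1$ lie in an interval on which $\osc S=\eps$, then (\ref{g}) gives
\begin{equation}\label{W}
|W(y,x)|\le1+C\eps,\qquad |W(y,y_1)W(y_1,x)-W(y,x)|\le C\eps^2 .
\end{equation}
Put $e([x,y])=|\Gamma(y,x)-W(y,x)|$ and $h=\log(1+e)$. Let $I$ be the union of two adjacent intervals $I',I''$, and let $\eps=\osc_IS$. Since $\Gamma$ is multiplicative, (\ref{W}) yields
\[
e(I)\le C\eps^2+(1+C\eps)\big(e(I')+e(I'')\big)+e(I')e(I'')\le C\eps^2+(1+C\eps)\big(\re^{h(I')+h(I'')}-1\big).
\]
By Bernoulli's inequality,
\begin{equation}\label{h}
h(I)\le(1+C\eps)\big(h(I')+h(I'')\big)+C\eps^2 .
\end{equation}

Every nondegenerate interval contains a cell whose removal leaves two intervals, possibly degenerate, each with at most half the value of $\mu$. Split $I$ in this way, then split the two remaining intervals, and continue until all cells are removed. The nondegenerate intervals of generation $j$ do not overlap, and their values of $\mu$ lie between $1/r$ and $2^{-j}\mu(I)$. So there are at most $C\log r$ generations.

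Apply (\ref{h}) twice at each splitting. The accumulated factors are bounded by
\[
\prod_{j\ge0}\Big(1+C\omega\big(2^{-j}\mu([0,1])\big)\Big),
\]
which is finite by (\ref{mod}). By (\ref{osc}), the terms $\eps^2$ of one generation add up to at most $C\mu(I)\kappa_0(r)$. Using (\ref{cell}) and (\ref{sum}), we obtain
\[
h(I)\le C\sum_{I_k\subset I}h(I_k)+C\mu(I)\kappa_0(r)\log r\le C+C\mu(I)\kappa_1(r).
\]
This bounds $\Gamma(y,x)$. By (\ref{W}), $W(x_k,x_{k+1})W(x_{k+1},x_k)=1+O(\eps_k^2)$, so (\ref{cell}) also holds with its two arguments exchanged. The same proof then bounds $\Gamma(x,y)$.
\end{proof}

\subsection{The Case of Regular $J$}

For regular $J$ the middle factor can be taken in an abelian group, and then its $\lambda$-derivative can be estimated.

\begin{lemma}\label{reg}
Let $J$ be regular and let $S$ be any field. For large $\lambda\in\Sigma$ we have $\chi_\nu=\tilde m\,\tilde d\,\re^{-\ri\lambda Jx}$, where $\tilde m\in\fr G$ and $\tilde d\in\fr H$ are holomorphic in $\lambda$, and $\tilde m=g+o(1)$. The matrix $\tilde\Gamma=\tilde d(y)\tilde d(x)^{-1}$ satisfies $|\tilde\Gamma^{\pm1}|\le C\re^{o(r)|y-x|}$. If $S\in\mathcal V^\omega$ and $[x,y]\subset[0,1]$, then on each interior ray of $\Sigma$
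\begin{equation}\label{der}
r\,|\tilde\Gamma^{-1}\partial_\lambda\tilde\Gamma|\le C\mu([x,y])\kappa_0(r)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The function $R=\chi_\nu J\chi_\nu^{-1}=mJm^{-1}$ takes values in $\mathcal O$ and is holomorphic in $\lambda$. By (\ref{X}), $g^{-1}Rg=J+O(\bar\eps_k)$ on $I_k$. Take a local section $\sigma$ with $\sigma(J)=1$ and put $\tilde m=g\,\sigma(g^{-1}Rg)$. Then $\tilde m^{-1}\chi_\nu$ lies in $\fr G_J=\fr H$, which defines $\tilde d$. The first bound on $\tilde\Gamma$ follows from $\tilde d=\tilde m^{-1}m\,d$ and (\ref{md}). Cauchy's estimate, applied to $\tilde m-g$, gives $\partial_\lambda\tilde m=o(1/r)$ on interior rays.

Let $\pi_{\fr h}$ be the projection of $\fr g$ onto $\fr h$ along the root spaces. It is unchanged by conjugation with elements of $\fr H$. Hence
\[
\pi_{\fr h}(\chi_\nu^{-1}\partial_\lambda\chi_\nu)=\tilde d^{-1}\partial_\lambda\tilde d-\ri Jx+o(1/r),\qquad
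\pi_{\fr h}(\chi_\nu^{-1}S\chi_\nu)=\pi_{\fr h}(\sigma^{-1}J\sigma)=J+O(\bar\eps_k^{\,2})
\]
on $I_k$, where we used $\pi_{\fr h}[\fr g,J]=0$. Equation (\ref{Lt}) gives $(\chi_\nu^{-1}\partial_\lambda\chi_\nu)'=-\ri\chi_\nu^{-1}S\chi_\nu$. We apply $\pi_{\fr h}$, integrate from $x$ to $y$ and use (\ref{sum}). This proves (\ref{der}).
\end{proof}

\section{The Gauge Group Action and the Inverse Problem}

\subsection{Uniqueness}

Let $S_1,S_2\in\mathcal V^\omega$ have the same data $\mathcal F$. The two systems are related by the gauge transformation
\[
P(x,\lambda)=\phi_1(x,\lambda)\phi_2(x,\lambda)^{-1},\qquad P'=-\ri\lambda(S_1P-PS_2).
\]
It is entire of exponential type, and $P(0,\lambda)=P(x,0)=1$. By Lemma \ref{data} the two fields have the same $U_\nu$, so $P$ is also the ratio of their FAS. Therefore, for large $\lambda$ on the cross,
\begin{equation}\label{P}
P=m_1d_1d_2^{-1}m_2^{-1}.
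\end{equation}
We measure the size of $P$ by
\[
\eta(x)=\sup_{\lambda\ne0}\frac{\log^+|P(x,\lambda)|}{|\lambda|}.
\]
Gronwall's inequality gives $|P(y,\lambda)|\le\re^{Cr|y-x|}|P(x,\lambda)|$. So $\eta$ is Lipschitz continuous, and $\eta(0)=0$.

\begin{lemma}\label{step}
Let $\kappa=\kappa_1$, or let $J$ be regular and $\kappa=\kappa_0$. There are $c_0,\tau_0>0$ and $K>1$ such that, for $0<\tau\le\tau_0$ and $0\le x<y\le1$,
\[
\eta(x)\le\tau,\quad \mu([x,y])\,\kappa(1/\tau)\le c_0\qquad\Longrightarrow\qquad\eta(y)<K\tau .
\]
\end{lemma}

\begin{proof}
It is enough to prove that
\begin{equation}\label{goal}
|P(y,\lambda)|\le C\re^{C\tau r}\qquad\text{in }\mathbb C .
\end{equation}
Indeed, (\ref{goal}) gives $\log|P(y,\lambda)|\le C\tau r$ for $r\ge1/\tau$. For $r\le1/\tau$ the Schwarz lemma gives $|P(y,\lambda)-1|\le C\tau r$. Note also that $P$ is bounded for $r\le r_0$, where $r_0$ is any fixed radius.

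1) Let $\kappa=\kappa_1$ and $c_0=1$. We have $(d_1d_2^{-1})(y)=\Gamma_1(y,x)\,(d_1d_2^{-1})(x)\,\Gamma_2(x,y)$. By (\ref{P}), Lemma \ref{growth} and (\ref{kap}), for large $\lambda$ on the cross,
\[
|P(y,\lambda)|\le C\re^{C\mu([x,y])\kappa_1(r)}\,|P(x,\lambda)|\le C\re^{C\tau r}.
\]
Now (\ref{goal}) follows from (\ref{PL}).

2) Let $J$ be regular and $\kappa=\kappa_0$. By Lemma \ref{reg}, for large $\lambda$ on the cross,
\[
P=\tilde m_1Z\tilde m_2^{-1},\qquad Z(y)=\Theta Z(x),\qquad \Theta=\tilde\Gamma_1\tilde\Gamma_2^{-1},
\]
where $\Theta$ is diagonal with determinant one. By (\ref{der}) and (\ref{kap}) we can fix $c_0$ and $r_0$ so that
\[
|\Theta^{-1}\partial_\lambda\Theta|\le\tfrac12\max(1/r,\tau)\qquad\text{for }r\ge r_0 .
\]
Take $\tau_0\le1/r_0$. Let $\Theta_*\ge1$ be the largest value of $|\Theta|$ at the four points of the cross with $r=1/\tau$. Integration along the rays gives $|\Theta|\le\Theta_*(\tau r)^{-1/2}$ for $r_0\le r\le1/\tau$, and $|\Theta|\le\Theta_*\re^{\tau r}$ for $r\ge1/\tau$. Hence $|\tau\lambda P(y,\lambda)|\le C\Theta_*\re^{C\tau r}$ on the cross. By (\ref{PL}) and the maximum principle,
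\[
|P(y,\lambda)|\le C\Theta_*\re^{C\tau r}\qquad\text{in }\mathbb C .
\]

It remains to bound $\Theta_*$. On the ray where it is attained, consider the point with $r=s/\tau$, where $\tau r_0\le s\le1$. There $|\Theta|\ge\Theta_*s^{1/2}$. Also $|Z(x)^{-1}|\le C$, since $|P(x,\lambda)|\le\re$ and $\det P=1$. Together with the Schwarz lemma this gives
\[
\Theta_*s^{1/2}\le C|P(y,\lambda)|\le C_1(1+\Theta_*s),
\]
with $C_1$ independent of $s$ and $\tau$. Fix $s$ so that $C_1s^{1/2}\le1/2$, and take $\tau_0\le s/r_0$. Then $\Theta_*\le2C_1s^{-1/2}$, and (\ref{goal}) follows.
\end{proof}

\begin{proof}[Proof of parts (a) and (c)]
Suppose that $\eta$ does not vanish identically on $[0,1]$. For large $j$, let $y_j$ be the first point at which $\eta=K^{-j}$. Then $y_{j+1}<y_j$. Lemma \ref{step} with $\tau=K^{-j-1}$ shows that
\[
\mu([y_{j+1},y_j])>c_0/\kappa(K^{j+1}).
\]
The left-hand sides have a finite sum. Since $\kappa$ is monotone, $\int^\infty dr/(r\kappa(r))<\infty$, contrary to the hypothesis. Thus $\eta=0$. By Liouville's theorem $P=1$, so $\phi_1=\phi_2$ and $S_1=S_2$.
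\end{proof}

\subsection{Fields with the Same Scattering Matrix for Singular $J$}

We now prove part (b). Let $J$ be singular and suppose that (\ref{O1}) fails. We look for a gauge transformation which is polynomial in $\lambda$, preserves the form of (\ref{Lt}), and tends to $1$ at both ends of an interval. It will be generated by a nilpotent element which commutes with $S(x)$. Rapid oscillations of $S$ will make this element shrink to zero within a finite distance.

\medskip\noindent
\emph{1) Choice of roots.} Take a system of positive roots containing $\Delta_1^+$. Since $J$ is singular and nonzero, some simple roots vanish on $J$ and some do not. The Dynkin diagram is connected, so there are adjacent simple roots $\alpha,\beta$ with $\alpha\in\Delta_1^+$ and $\beta(J)=0$. Then $\alpha+\beta$ is a root, $\beta-\alpha$ is not, and $\beta(H_\alpha)\le-1$.

For $j\ge1$ let $\fr m_j$ be spanned by the root vectors with roots of the form $j\beta+l\alpha$. Here $l\ge1$, except for the root $\beta$ itself. Each $\fr m_j$ is invariant under commutation with $J$, $E_{\pm\alpha}$ and $H_\alpha$. Moreover $[\fr m_j,\fr m_k]\subset\fr m_{j+k}$, $\fr m_j=0$ for $j\ge4$, and $\ad_J$ is invertible on $\fr m_2\oplus\fr m_3$.

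\medskip\noindent
\emph{2) The gauge transformation.} Let $u,v$ be smooth functions on an open interval containing $1/2$. Put $z=-\ri\lambda$ and
\begin{equation}\label{zeta}
g=\re^{uE_\alpha}\re^{vE_{-\alpha}},\qquad S_0=gJg^{-1},\qquad
\zeta(x)=s\exp\Big(-\beta(H_\alpha)\int_{1/2}^xvu'\,dy\Big),\quad s\in\mathbb C .
\end{equation}
The substitution $\psi=g\varphi$ turns the system for $S_0$ into $\varphi'=(zJ-F)\varphi$, where
\[
F=g^{-1}g'=u'E_\alpha+vu'H_\alpha+(v'-v^2u')E_{-\alpha}.
\]
Replacing $\varphi$ by $p\varphi$ changes a coefficient matrix $\mathcal A$ into $p'p^{-1}+p\mathcal Ap^{-1}$. We first take $p=\exp(z\zeta E_\beta)$. Since
\[
[E_\beta,J]=0,\qquad [E_\beta,F]=u'[E_\beta,E_\alpha]-\beta(H_\alpha)vu'E_\beta,\qquad \zeta'=-\beta(H_\alpha)vu'\zeta,
\]
the terms with $E_\beta$ cancel. The new coefficient matrix is
\begin{equation}\label{form}
zJ-F+R_1+R_2+R_3,\qquad R_j\in\fr m_j,
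\end{equation}
with $R_j=-(z\zeta)^ju'\,(\ad_{E_\beta})^jE_\alpha/j!$.

If $\fr m_2\ne0$, we must still remove the higher powers of $z$. Give $z$ the weight $1$, $\zeta$ the weight $-1$, and $u^{(l)},v^{(l)}$ the weight $l$. By the equation for $\zeta$, differentiation raises the weight by one. Each $R_j$ has the following property:
\begin{quote}
$(*)$ it equals $z\zeta^j$ times a polynomial in $z,u,v$ and the derivatives of $u,v$, and it is homogeneous of weight one.
\end{quote}
Let $j\ge2$, and let $z^kX$ be the leading term of $R_j$ in $z$, with $k\ge2$. Apply $p=\exp\xi$, where $\xi=z^{k-1}\ad_J^{-1}X$. Because $\fr m_l=0$ for $l\ge4$, this adds exactly $\xi'+[\xi,\mathcal A]$ to the current coefficient matrix $\mathcal A$. The term $[\xi,zJ]$ cancels $z^kX$. The other new terms in $\fr m_j$ have degree $k-1$ in $z$, and the remaining ones lie in $\fr m_{j+1}$. The form (\ref{form}) and the property $(*)$ are preserved.

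We repeat this for $j=2$ and then for $j=3$. After finitely many steps the coefficient matrix is
\begin{equation}\label{Y}
z(J+Y)-F,\qquad Y=\zeta u'[E_\alpha,E_\beta]+Y_2+Y_3 .
\end{equation}
Here $Y_j\in\fr m_j$ does not depend on $z$, has weight zero, and equals $\zeta^j$ times a differential polynomial in $u,v$. Since $Y\in\fr n_1^+$, the function
\[
S_s=g(J+Y)g^{-1}
\]
takes values in $\mathcal O$. Let $p$ now denote the product of all the transformations used. Then $P=gpg^{-1}$ maps solutions of (\ref{Lt}) for $S_0$ to solutions for $S_s$. Each factor of $p$ is the exponential of a polynomial of weight zero which is divisible by $z$.

\medskip\noindent
\emph{3) Choice of $u$ and $v$.} Put
\[
a_k=\omega(2^{-k}),\qquad \ell_n=\frac{8}{n2^na_n^2}=\frac{8\log2}{\kappa_1(2^n)} .
\]
The failure of (\ref{O1}) means that $\sum\ell_n<\infty$. By (\ref{mod}), $2^ka_k^2$ is nondecreasing, $\sum_{k>n}a_k\le Ca_n$, and $2^n\ell_n\to\infty$.

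Choose $n_0$ large. Starting at $1/2$ and moving to the right, lay intervals $\mathcal I_n$ of length $\ell_n$, $n\ge n_0$, end to end. They accumulate at a point $x_*<1$. Fix $w\in C_0^\infty(0,1)$ with $0\le w\le1$ and $\int w^2\ge1/2$, and let $w_n$ be its affine copy on $\mathcal I_n$. On $\mathcal I_n$ set
\[
u=w_n\sum_{k=n+1}^{2n}a_k\sin2^kx,\qquad v=-w_n\sum_{k=n+1}^{2n}a_k\cos2^kx .
\]
Put $u=v=0$ for $x\ge x_*$, and extend both functions symmetrically about $x=1/2$. They are smooth on $(1-x_*,x_*)$. The function $\zeta$ is symmetric too, so the estimates below also hold on the reflected intervals.

Since $|w_n^{(l)}|\le C_l2^{nl}$, on $\mathcal I_n$ we have
\begin{equation}\label{uv}
|u|+|v|\le Ca_n,\qquad |u^{(l)}|+|v^{(l)}|\le C_l\,a_{2n}4^{nl},\quad l\ge1 .
\end{equation}
Any two points $x,y$ involve at most two of the intervals. So (\ref{mod}) gives
\[
|u(x)-u(y)|+|v(x)-v(y)|\le C\sum_ka_k\min(1,2^k|x-y|)\le C\omega(|x-y|).
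\]

To estimate $\zeta$, note that on $\mathcal I_n$
\[
2vu'=(uv)'-w_n^2\sum_{j,k=n+1}^{2n}a_ja_k2^k\cos\big((2^k-2^j)x\big).
\]
For $j\ne k$ we have $|2^k-2^j|\ge2^{k-1}$. An integration by parts then bounds the integral of the $(j,k)$ term over any subinterval by $Ca_ja_k$. Hence, for every interval $I\subset\mathcal I_n$,
\[
\int_Ivu'\,dx=-\frac12\sum_{k=n+1}^{2n}2^ka_k^2\int_Iw_n^2\,dx+O(a_n^2).
\]
This is bounded above. For $I=\mathcal I_n$ it is at most $-2+O(a_n^2)$, which is less than $-\log4$ if $n_0$ is large. As $-\beta(H_\alpha)\ge1$, we conclude that, for each fixed $s$,
\begin{equation}\label{zn}
|\zeta|\le C4^{-n}\qquad\text{on }\mathcal I_n .
\end{equation}

\medskip\noindent
\emph{4) End of the proof.} Each monomial of $Y$ contains $\zeta^j$, with $j\ge1$, and derivatives of $u,v$ of total order $j$. Hence $Y$ vanishes near the ends of each $\mathcal I_n$. By (\ref{uv}) and (\ref{zn}),
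\[
|Y|\le C\omega(4^{-n}),\qquad |Y'|\le C4^n\omega(4^{-n})\qquad\text{on }\mathcal I_n .
\]
By (\ref{mod}), $\omega(4^{-n})\min(1,4^nt)\le\omega(t)$. So $Y$, extended by zero outside $(1-x_*,x_*)$, satisfies $|Y(x)-Y(y)|\le C\omega(|x-y|)$. Thus $S_s$ is a field of class $\mathcal C^\omega$. It is polynomial in $s$, and the first term of $Y$ in (\ref{Y}) shows that different values of $s$ give different fields.

For fixed $z$, a monomial of weight zero which is divisible by $z$ is $O(4^{-n})$ on $\mathcal I_n$, again by (\ref{uv}) and (\ref{zn}). Therefore $P\to1$ at both ends of $(1-x_*,x_*)$. Let $\phi_s$ be the solution $\phi$ for the field $S_s$. On this interval $P\phi_0$ and $\phi_s$ solve the same equation, and they have the same limit at the left end. So they coincide. At the right end this gives $\phi_s(x_*,\lambda)=\phi_0(x_*,\lambda)$. Since $S_s=S_0=J$ for $x\ge x_*$, all the fields $S_s$ have the same scattering matrix. This proves part (b). \hfill$\square$

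\subsection{Absence of Deformations for Regular $J$}

We finally prove part (d). Let a dot denote the derivative along the curve at a given value of its parameter, and put $\Xi=\dot\phi\phi^{-1}$. This function is entire of exponential type and vanishes at $\lambda=0$. We work at large $\lambda$ on a ray of the cross, lying in $\Omega_\nu$. By Lemma \ref{data}, $\dot U_\nu=0$. Hence
\[
\chi_\nu^{-1}\Xi\chi_\nu=\chi_\nu^{-1}\dot\chi_\nu,\qquad
(\chi_\nu^{-1}\dot\chi_\nu)'=-\ri\lambda\,\chi_\nu^{-1}\dot S\chi_\nu .
\]
The matrix $\chi_\nu^{-1}\dot\chi_\nu$ vanishes at $x=0$. By (\ref{Gauss}) it lies in $\fr h\oplus\fr n_\nu^-$ at $x=1$. We may therefore integrate its $E_\alpha$-component from $x_\alpha=1$ if $\alpha\in\Delta_\nu^+$, and from $x_\alpha=0$ otherwise.

Let $e_\alpha(x)$ be the factor by which conjugation with $\tilde d\,\re^{-\ri\lambda Jx}$ multiplies $E_\alpha$. Then
\[
(\tilde m^{-1}\Xi\tilde m)_\alpha(x)=-\ri\lambda\int_{x_\alpha}^x\frac{e_\alpha(x)}{e_\alpha(y)}\,(\tilde m^{-1}\dot S\tilde m)_\alpha(y)\,dy .
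\]
By Lemma \ref{reg} and the choice of $x_\alpha$, the ratio under the integral is $O(\re^{-cr|x-y|})$. So these components are bounded. The Cartan component is
\[
\pi_{\fr h}(\tilde m^{-1}\Xi\tilde m)=-\ri\lambda\int_0^x\pi_{\fr h}(\tilde m^{-1}\dot S\tilde m)\,dy=o(r),
\]
because $\tilde m\to g$, and $g^{-1}\dot Sg\in[\fr g,J]$ since $\dot S$ is tangent to $\mathcal O$.

Thus the entire function $\Xi/\lambda$ tends to zero along the cross. By (\ref{PL}) and Liouville's theorem, $\Xi=0$. The equation $\Xi'=-\ri\lambda([S,\Xi]+\dot S)$ now gives $\dot S=0$. This proves part (d). \hfill$\square$

\section{Conclusions}

For singular $J$, condition (\ref{O1}) is necessary and sufficient for uniqueness, both in $\mathcal C^\omega$ and in $\mathcal V^\omega$. When it holds, the minimal set $\mathcal F$ is enough. When it fails, even the whole matrix $T(\lambda)$ is not enough, so adding eigenvalues and norming constants does not help.

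Regular and singular Cartan elements behave differently. For $\omega^2=t\log(1/t)$, parts (b) and (c) show that the inverse problem has the uniqueness property if and only if $J$ is regular.

The non-uniqueness disappears under the Hermitian reduction. Let $S_1,S_2$ be continuous Hermitian fields with the same data. By (\ref{md}), (\ref{P}) and (\ref{PL}), which need only continuity, $P$ has zero exponential type. It is unitary for real $\lambda$, hence constant, and so $S_1=S_2$.

Two questions are left open. 1) For regular $J$ we do not know whether (\ref{O0}) is necessary; part (d) excludes differentiable families of counterexamples, but not isolated pairs. 2) As in \cite{GC}, we have assumed compact support, and the corresponding criterion for fields which only decay at infinity remains to be found.

\end{document}
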